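# Phase Structures of Magnetic Impurity Models beyond the Scaling Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity coupled to hybridizing and screening channels is studied without truncating the scaling flow. Its states are grouped into classes with arbitrary internal dynamics, and each class is characterized by the charges that its ground states displace in the channels. We prove that if the charges of different classes are more than $\sqrt2$ apart, then for any sufficiently weak tunnelling there is a unique setting of the levels at which all classes coexist. The theorem holds for the electronic Hamiltonian with linear dispersion, needs no symmetry, and allows amplitudes of any sign or phase. The constant $\sqrt2$ is sharp. For the kink plasma with positive fugacities we obtain the exact small-fugacity boundary of the non-Fermi-liquid valence transition, both in the symmetric model with two-body hybridization and at infinite $U$. It differs from the boundary given by the graphical method.

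## I. Introduction

An impurity can escape the Fermi-liquid ground state when the orthogonality catastrophe suppresses transitions between its configurations. This mechanism was studied for models with screening channels in Refs. [1,2] and for the generalized Anderson model in Refs. [3,4]. Its signature is the coexistence of ground states that displace different charges, so that the valence jumps as the levels are varied. We use "non-Fermi liquid" (NFL) in this sense.

Yu and Tan [5] treated the general four-state model, including a two-body hybridization. They mapped it asymptotically to a kink plasma and derived scaling equations to second order in the fugacities. They found an NFL phase when all stiffness constants $K_{ab}$ exceed one, and drew the other phases by Cardy's graphical method [6]. As they note, the equations lose control once a fugacity grows. For the same reason, Kotliar and Si [4] place their intermediate phase only in an unspecified range of the stiffness constants.

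The rigorous results known to us concern positive weights with Ising or Potts symmetry. They include long-range order [7], its discontinuity [8], the sharp threshold [9,10], the ground states of the spin-boson model [11], and recently the exact critical jump [12]. The electronic model has neither property in general: its levels are unrelated by symmetry, and its exchange and two-body hybridization can have either sign.

Our main result, Theorem 1, removes both restrictions. It proves NFL coexistence down to the sharp threshold without passing to the kink plasma. It also remains valid when some fugacities are large, because each class of states enters only through its ground-state charge. Theorem 3 and Sec. V use it to locate the phase boundaries exactly.

Several ingredients come from earlier work.

- That a tunnelling term has scaling dimension equal to half the squared change of displaced charge is a known physical rule, tested numerically for interacting impurities [13,14].
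- Our block recursion adapts the one used for percolation in Ref. [10].
- Replacing probabilities by operator norms is suggested by chessboard estimates [15].
- The complex gauge transformation follows Refs. [16,17].
- The auxiliary Theorem 2 is a multi-state form of Thouless's energy-entropy argument [8,18,19].

The new step is to run the recursion on complex amplitudes, with analytic interpolation taking the place of positivity.

Section II defines the models and states Theorem 1. Section III estimates sums over impurity histories. Section IV proves the theorem and derives the phase structures. Section V treats the mixed valence regime at infinite $U$, and Sec. VI concludes. The appendices contain analytic details and the proof of Theorem 2.

## II. Impurity Models with Two-Body Hybridization

There are $N$ chiral channels with dispersion $\epsilon_k=k$. Their Hamiltonian $H_c\ge0$ acts on the fermion or the boson Fock space. For smooth compactly supported $f:\mathbb R\to\mathbb R^N$, let $\rho(f)=\sum_j\int f_j\rho_j$ be the smeared normal-ordered density. Brackets and norms of functions refer to $L^2$.

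We use the standard current algebra [20]. The operator $\rho(f)(H_c+1)^{-1/2}$ is bounded, and $\pm\rho(f)\le\|f\|(H_c+1/4\pi)$. Conjugation by $e^{i\rho(f)}$ multiplies the fermion field $\psi_j(x)$ by $e^{if_j(x)}$, and
$$
\begin{aligned}
e^{-i\rho(f)}H_ce^{i\rho(f)}&=H_c+\rho(f')+\|f'\|^2/4\pi,\\
e^{-i\rho(f)}\rho(g)e^{i\rho(f)}&=\rho(g)+\langle g,f'\rangle/2\pi .
\end{aligned}\tag{2.1}
$$
Thus a term $\rho(f)$ with $\int f=0$ can be removed unitarily. If $\int f\neq0$, we first subtract a distant bump with the same integral and arbitrarily small $L^2$ norm. In the limit this does not change the bottom of the spectrum. We call this procedure a *gauge shift*.

The impurity has finitely many states and commuting charges $n=(n_1,\dots,n_N)$. Let $\mathcal C$ be the set of test functions that are constant on $I=[-\ell,\ell]$. For $\chi\in\mathcal C$ put
$$Q(\chi)=\rho(\chi)+\chi(0)\cdot n,\qquad \Gamma(\chi)=e^{iQ(\chi)}.$$
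A bounded operator is *local* if it commutes with every $\Gamma(\chi)$. Examples are the polynomials in impurity operators and fermion fields smeared within $I$ that conserve the total charge of each channel. We study
$$
H(\varepsilon)=H_0+V+\sum_{\alpha=1}^r\varepsilon_\alpha P_\alpha,\qquad
H_0=H_c-2\pi\sum_jX_j\,\rho_j(v)+W. \tag{2.2}
$$
Here $v\ge0$ is smooth, supported in $I$, and has integral one. The $X_j$ are Hermitian impurity matrices commuting with $n$, and $V,W$ are local and self-adjoint. The $P_\alpha$ are orthogonal impurity projections that sum to one and commute with $n$, $X$ and $W$. They define the *classes*. No smallness is assumed for $X$ or $W$.

Two examples will be used.

**(E) The electronic model.** This is the Hamiltonian of Ref. [5], with the contact operators smeared within $I$. The states are $a=0,\uparrow,\downarrow,3$, the last being doubly occupied. The matrix $X$ is diagonal, and its eigenvalue $x_a$ is $-1/\pi$ times the vector of phase shifts in state $a$. The local terms are the levels, the one-body hybridizations, the spin flip and the two-body hybridization. Put $e_a=n(a)+x_a$.

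**(P) The kink plasma.** The channels are bosonic, $n=0$, and $X=\sum_ae_a|a\rangle\langle a|$ for $q$ vectors $e_a\in\mathbb R^N$. The local terms are
$$\sum_a(\epsilon_a+\pi\|v\|^2|e_a|^2)|a\rangle\langle a|-\sum_{a\ne b}g_{ab}|a\rangle\langle b|.$$
Integrating out the channels gives the plasma of Ref. [5] with a smooth cutoff (Appendix B).

In both cases the kink charges are $e_a-e_b$, and $K_{ab}=\frac12|e_a-e_b|^2$.

Because of the orthogonality catastrophe, a *ground state* means a sequence of density matrices whose energies tend to $E=\inf\operatorname{spec}H$. Fix finitely many local observables, among them the $P_\alpha$. In (P) we take the projections $|a\rangle\langle a|$. Their limiting expectations in ground states form a compact convex set, the superdifferential of $E$ with respect to the conjugate fields. Its extreme points are the *pure phases*. Each is a limit of gradients of $E$ at nearby fields [21].

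Fix a smooth function $\chi_0$ equal to one on $I$ and supported in $[-2\ell,2\ell]$. The displaced charge is the vector $Q$ with components $\rho_j(\chi_0)+n_j$. Let $E_\alpha(h)$ be the bottom of the spectrum of $H_0+h\cdot Q$ in class $\alpha$. Given compact convex sets $\Lambda_\alpha\subset\mathbb R^N$, our hypothesis is
$$
E_\alpha(h)\ge E_\alpha(0)+\min_{m\in\Lambda_\alpha}h\cdot m-\delta|h|\qquad(|h|\le h_0). \tag{2.3}
$$
Suppose $\Lambda_\alpha$ is the set of values of $\langle Q\rangle$ in the ground states of class $\alpha$. Then (2.3) holds for every $\delta>0$ and some $h_0>0$, by concavity of $E_\alpha$.

**Theorem 1.** *Let $\Lambda_1,\dots,\Lambda_r$ have mutual distances greater than $\sqrt2$. There is a constant $c$ such that, for every sufficiently small $\delta>0$ and every $h_0>0$, some $g_0>0$ has the following property. Whenever $H_0$ satisfies (2.3) and $\|V\|\le g_0$:*

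*(a) For every $\varepsilon$, each pure phase belongs to one class $\alpha$. That is, $\langle P_\alpha\rangle\ge1-c\delta$, and $\langle Q\rangle$ lies within $c\delta$ of $\Lambda_\alpha$.*

*(b) There is exactly one $\varepsilon$, up to a common shift, at which every class has a pure phase.*

*The bound $g_0$ depends only on the sets, $\delta$, $h_0$ and $\ell$.*

## III. Partition Function

### A. Sum over impurity histories

Absorb $\varepsilon$ into $H_0$, which preserves (2.3). Moving the block-diagonal part of $V$ into $H_0$ changes each $E_\alpha(h)$ by at most $\|V\|$. By concavity it suffices to check (2.3) at $|h|=h_0$. So, at the price of doubling $\delta$ and $g_0$, we may assume $P_\alpha VP_\alpha=0$. Then $E\le E_\alpha(0)$ for every $\alpha$. Write $g=\|V\|$.

Put $\mu_\alpha(u)=\min_{m\in\Lambda_\alpha}u\cdot m$, and let $R$ be the diameter of $\bigcup_\alpha\Lambda_\alpha$. Fix $D>\sqrt2$ smaller than all the mutual distances. For small $\delta$, each pair $\alpha\ne\beta$ has a separating unit vector $u$ with
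$$\mu_\alpha(u)+\mu_\beta(-u)\ge D+2(3+R)\delta. \tag{3.1}$$
Throughout we require
$$L\ge L_0:=\max\{4\ell,\;D/h_0,\;(\ln r)/\delta h_0\},\qquad rg\le\delta h_0. \tag{3.2}$$

A *source of scale $L$* is an operator
$$Z(t)=Q(\kappa_t)+b_t\cdot Q+\sum_\alpha a_\alpha(t)P_\alpha,\qquad \sup_{x,t}|\kappa_t(x)|\le 2D/L .$$
The coefficients are real and piecewise continuous in $t$, and $\kappa_t$ ranges in a finite-dimensional subspace of $\mathcal C$. The sizes of $b$ and $a$ are unrestricted.

Expand the imaginary-time evolution generated by $H-E+iZ(t)$ in powers of $V$, and insert the projections $P_\alpha$ between the vertices. The terms are labelled by *histories* $\alpha(t)$, which record the class at each time. For a set $S$ of histories, let $T_S[Z]$ be the sum of the corresponding operators. Define
$$\|S\|_L=\sup_Z\|T_S[Z]\|,$$
where the supremum runs over sources of scale $L$.

This quantity is subadditive over disjoint unions, submultiplicative under concatenation, and nonincreasing in $L$. The set of all histories has norm at most one, since $H-E\ge0$. The norm is not monotone under inclusion, so every decomposition below is exact.

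We also need a crude bound. Suppose the Hermitian part of the generator, with $V$ omitted, is at least $\gamma_\beta$ in class $\beta$. Bounding each term on a time interval of length $L$ gives
$$\|T_S\|\le r\,e^{rgL}\sup_{\alpha(\cdot)\in S}\exp\Big(-\int\gamma_{\alpha(t)}\,dt\Big). \tag{3.3}$$
All these operators are entire in the coefficients of the sources (Appendix A).

### B. Orthogonality of dressed histories

Let $G_\alpha$ be sets of histories on a block of length $L$. Assume that every history in $G_\alpha$ spends a fraction at least $1-\delta$ of the time in class $\alpha$. Assume also that $\|G_\alpha\|_L\le s$, where $s\ge1$.

**Lemma 1.** *Let $u$ be a unit vector and $0\le h\le h_0$. Add $hu\cdot Q$ to the generator. Then, for every source of scale $L$,*
$$\|T_{G_\alpha}\|\le s\exp\{-hL[\mu_\alpha(u)-(3+R)\delta]\}.$$

*Proof.* Replace $h$ by a complex number $z$. On $\operatorname{Re}z=0$ the added term is part of an allowed source, so the norm is at most $s$.

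For $0\le\operatorname{Re}z\le h_0$, hypothesis (2.3) lets us take $\gamma_\beta=(\mu_\beta(u)-\delta)\operatorname{Re}z$ in (3.3). The operator is therefore bounded on this strip. By (3.2), its norm on $\operatorname{Re}z=h_0$ is at most $\exp\{-h_0L[\mu_\alpha(u)-(3+R)\delta]\}$. The three-lines theorem gives the claim. ∎

**Lemma 2.** *Let $\alpha\ne\beta$, $C\ge2$ and $1\le J\le C$, with $J$ an integer. Let $Y$ be any set of histories on three blocks. With $K_*=D^2/2>1$ and $M=e^{4D^2}$,*
$$\|G_\alpha^{J-1}\,Y\,G_\beta^{J-1}\|_{CL}\le M s^{2J-2}J^{-K_*}\|Y\|_L .$$

*Proof.* Fix a source of scale $CL$. Primes denote $x$ derivatives and dots denote $t$ derivatives.

*Step 1: a complex gauge transformation.* Let $\chi_t\in\mathcal C$ be piecewise linear in $t$, zero at both ends of the time interval, and constant in $x$ on $[-2\ell,2\ell]$. For real $\theta$, the unitary $\Gamma(\theta\chi_t)$ commutes with $V$ and the $P_\alpha$. Changing variables by it leaves $T_S$ unchanged. By (2.1), it adds to the generator
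$$\theta Q(\chi')+i\theta Q(\dot\chi)+\frac{\theta^2}{4\pi}\big(\|\chi'\|^2+i\langle\dot\chi,\chi'\rangle\big)+\frac{i\theta}{2\pi}\langle\kappa,\chi'\rangle .$$
The term $b_t\cdot Q$ contributes nothing, because $\chi'$ vanishes on the support of $\chi_0$.

By analyticity we may set $\theta=-i$. The generator then acquires the Hermitian term $Q(\dot\chi)$, and $\kappa$ is replaced by $\kappa-\chi'$. The scalar terms give a factor of modulus
$$\exp\int\Big(\frac{\|\chi'\|^2}{4\pi}-\frac{\langle\kappa,\chi'\rangle}{2\pi}\Big)dt. \tag{3.4}$$

*Step 2: reduction to a local field.* Consider a block on which $\dot\chi$ is independent of $t$ and $\int\dot\chi\,dx=\dot\chi(0)\int\chi_0\,dx$. Let $\eta\in\mathcal C$ solve $\eta'=\dot\chi(0)\chi_0-\dot\chi$. Then
$$\Gamma(\eta)^\dagger\big(H_0+Q(\dot\chi)\big)\Gamma(\eta)=H_0+\dot\chi(0)\cdot Q+\frac{\|\dot\chi(0)\chi_0\|^2-\|\dot\chi\|^2}{4\pi}. \tag{3.5}$$
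This conjugation changes $iZ$ only by an imaginary scalar. So Lemma 1 applies on the block, at the cost of a factor $\exp\int\|\dot\chi\|^2dt/4\pi$.

*Step 3: choice of $\chi$.* For $i=1,\dots,J$ put
$$\varphi_i(x)=\max\Big\{0,\ \ln\frac{J}{\sqrt{i^2+(|x|/L-1)_+^2}}\Big\}.$$
Then $\varphi_J=0$ and $\varphi_i(0)=\ln(J/i)$. Take $u$ from (3.1) and let $\chi=Du\varphi$, where $\varphi(x,t)$ is defined as follows.

- Across the $G_\alpha$ blocks it passes linearly in $t$ through $\varphi_J,\dots,\varphi_1$.
- Across $Y$ it equals $\varphi_1$.
- Across the $G_\beta$ blocks it returns through $\varphi_1,\dots,\varphi_J$.

In units where $L=1$, and using $\int y^2(t^2+y^2)^{-2}dy=\int t^2(t^2+y^2)^{-2}dy=\pi/2t$,
$$\|\varphi_i'\|^2\le\frac{\pi}{2i},\qquad \|\varphi_i-\varphi_{i+1}\|^2\le\int_i^{i+1}\Big(\frac{\pi}{2t}+\frac2{t^2}\Big)dt,\qquad \int|\varphi_i'|\,dx=2\ln\frac Ji .$$
Summing over the blocks and restoring $L$ gives
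$$\iint(\varphi'^2+\dot\varphi^2)<2\pi\ln J+12,\qquad \iint|\varphi'|<7JL,\qquad |\varphi'|<1/L. \tag{3.6}$$
Smooth each $\varphi_i$ by convolution on a scale below $L/2$, which increases none of these quantities. Then add a distant, wide bump to meet the integral condition of Step 2. The inequalities (3.6) survive if the bump is wide enough.

*Step 4: collecting the factors.* Since $|\kappa-\chi'|\le2D/CL+D/L\le2D/L$, the new source has scale $L$. On $Y$ we have $\dot\chi=0$, so $Y$ contributes at most $\|Y\|_L$.

On the $G_\alpha$ blocks $\dot\chi(0)=hu$, and on the $G_\beta$ blocks $\dot\chi(0)=-hu$. Here $0\le h\le D/L\le h_0$, and $\sum hL=D\ln J$ on each side. By Lemma 1 and (3.1), these blocks contribute at most $s^{2J-2}J^{-D^2}$.

By (3.6), the scalar factors from (3.4) and (3.5) multiply to at most $J^{D^2/2}e^{3D^2/\pi}e^{7D^2/\pi}$. The product of the three contributions is within the stated bound. ∎

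Without positivity, it is not evident that $s$ stays close to one. The next lemma shows that it does.

**Lemma 3.** *Suppose $G_1,\dots,G_r,B$ partition the histories on a block, and each set is invariant under time reversal. If $\|B\|_L\le\upsilon$ and $\|G_\alpha G_\beta\|_L\le\upsilon$ for all $\alpha\neq\beta$, then $\|G_\alpha\|_L\le1+r\upsilon$.*

*Proof.* Let $A=T_{G_\alpha}[Z]$, and let $\bar Z$ be minus the time reverse of $Z$. Then
$$A^\dagger=T_{G_\alpha}[\bar Z]=T_{\rm all}[\bar Z]-T_B[\bar Z]-\sum_{\beta\ne\alpha}T_{G_\beta}[\bar Z].$$
Hence $\|A\|^3=\|AA^\dagger A\|\le(1+\upsilon)\|A\|^2+(r-1)\upsilon\|A\|$. If $\|A\|\ge1$, divide by $\|A\|^2$. ∎

## IV. Phase Structures

### A. General model

We now prove Theorem 1.

**Blocks.** Choose an integer $F\ge1$, and then an integer $C_0\ge2F/\delta$, such that
$$4r^2(r+1)M\sum_{J\ge F}J^{-K_*}\le\tfrac14,\qquad 2(2F+2)(r+1)M(C_0/2)^{-K_*}\le\tfrac14. \tag{4.1}$$
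The first choice is possible because $K_*>1$. Put $C_k=C_0(k+1)^2$ and $L_{k+1}=C_kL_k$.

On a block of length $L_0$, let $G_\alpha^0$ consist of the constant history $\alpha$, and let $B^0$ contain all histories with a jump.

A history on a block of length $L_{k+1}$ determines a word of $C_k$ letters. A letter is $\alpha$ if the corresponding sub-block is in $G_\alpha^k$, and $*$ if it is in $B^k$. A *defect* is a letter $*$ or an adjacent pair $\alpha\beta$ with $\alpha\ne\beta$.

A word is *simple* if it has no two disjoint defects. Its defects are then pairwise intersecting intervals, so they share a position. A simple word therefore has the form $\alpha^a y\,\beta^b$, where $y$ is one letter.

Let $G_\alpha^{k+1}$ consist of the simple words with at most $F$ letters different from $\alpha$. Let $B^{k+1}$ contain all remaining words. These sets form a partition and are invariant under time reversal. A history in $G^k_\alpha$ spends a fraction at most $\sum_jF/C_j<\delta$ of the time outside class $\alpha$.

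**Recursion.** Define
$$\upsilon_k=\max\Big\{\|B^k\|_{L_k},\ \max_{\alpha\ne\beta}\|G^k_\alpha G^k_\beta\|_{L_k}\Big\}.$$
Since $P_\alpha P_\beta=0$ for $\alpha\neq\beta$, we have $\upsilon_0\le e^{gL_0}-1$. Suppose that $8r^6C_k^2\upsilon_k\le\frac14$. By Lemma 3, $s=1+r\upsilon_k$ bounds every letter, and $s^{2C_k}\le2$. Write $C=C_k$ and $\upsilon=\upsilon_k$. There are three contributions to $\upsilon_{k+1}$.

(i) *Non-simple words in $B^{k+1}$.* Read the word from the left until the first defect is completed. Start again at the next letter and read until another is completed. Each stage has at most $r^2C$ outcomes. The remaining letters are summed freely, which gives a contraction. These words contribute at most $2(r^2C)^2\upsilon^2$.

(ii) *Simple words in $B^{k+1}$.* Such a word has $\alpha\ne\beta$ and $J=\min(a,b)\ge F$. Its three letters $Y=\alpha y\beta$ contain a defect, so $\|Y\|_{L_k}\le s^2\upsilon$. Lemma 2 bounds the word by $2M\upsilon J^{-K_*}$. There are at most $2r^2(r+1)$ words for each $J$. By (4.1), they contribute at most $\upsilon/4$ in all.

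(iii) *The product $G^{k+1}_\alpha G^{k+1}_\beta$ with $\alpha\neq\beta$.* This is a union of at most $[r^2(r+1)C]^2$ words of length $2C$. Each non-simple one has norm at most $2\upsilon^2$. Each simple one is $\alpha^ay\beta^b$ with $a,b\ge C-F-1\ge C/2$, and there are at most $(2F+2)(r+1)$ of these. Lemma 2 with $J=\lceil C/2\rceil$, together with (4.1), bounds their sum by $\upsilon/4$.

Consequently
$$\upsilon_{k+1}\le\tfrac14\upsilon_k+8r^6C_k^2\upsilon_k^2. \tag{4.2}$$
Choose $g$ so small that $8r^6C_k^22^{-k}(e^{gL_0}-1)\le\frac14$ for every $k$. Induction then gives $\upsilon_k\le2^{-k}\upsilon_0$. This estimate is uniform in the levels $\varepsilon$.

**Ground states.** Since $\|e^{-L_k(H-E)}\|=1$, some $\alpha$ satisfies $\|T_{G^k_\alpha}[0]\|\ge1/2r$ for infinitely many $k$. Fix $\lambda>0$, and let $E'$ be the bottom of the spectrum of $H-\lambda P_\alpha$.

Let $\Phi(z)$ be $T_{G_\alpha^k}$ computed with the generator $H-E-zP_\alpha$, and write $L=L_k$. The recursion applies to $H-\lambda P_\alpha$ with the same sets of histories. Together with (3.3), this gives, for any $\omega>0$,
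$$\|\Phi(z)\|\le\begin{cases}2e^{L(E-E')},&\operatorname{Re}z=\lambda,\\ r\,e^{rgL-\omega(1-\delta)L},&\operatorname{Re}z=-\omega .\end{cases}$$
The function $\Phi$ is bounded between these lines. Apply the three-lines theorem at $z=0$ and let $\omega\to\infty$. The result is
$$\frac1{2r}\le2\exp\{L[E-E'-\lambda(1-\delta)]\}.$$
Letting $k\to\infty$ gives $E'\le E-\lambda(1-\delta)$ for every $\lambda>0$. So some ground state has $\langle P_\alpha\rangle\ge1-\delta$.

After halving $g_0$, the same conclusion holds for all small local perturbations of $H$. Wherever $E$ is differentiable in the conjugate fields, its gradient is thus concentrated on one class. Pure phases are limits of such gradients, so they have the same property.

To locate the charge, use (2.3) in the form
$$H-E+h_0u\cdot Q\ge h_0\sum_\beta(\mu_\beta(u)-\delta)P_\beta-g .$$
Take the expectation in a ground state, for every unit vector $u$. This yields
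$$\operatorname{dist}\Big(\langle Q\rangle,\ \sum_\beta\langle P_\beta\rangle\Lambda_\beta\Big)\le2\delta, \tag{4.3}$$
which completes (a). Note that (4.3) does not use the separation of the sets.

**Coexistence.** Restore $\varepsilon$ as a variable. The concave function $E(\varepsilon)-r^{-1}\sum_\alpha\varepsilon_\alpha$ is invariant under a common shift. It tends to $-\infty$ in all other directions, because $E(\varepsilon)\le\min_\alpha(E_\alpha(0)+\varepsilon_\alpha)$. At a maximum, some ground state has $\langle P_\alpha\rangle=1/r$ for all $\alpha$. If $c\delta<1/r$, part (a) then forces every class to have a pure phase.

Suppose $\varepsilon$ and $\varepsilon'$ both have this property. For class probabilities $p$ and $p'$ of ground states at these points, concavity gives $(p'-p)\cdot(\varepsilon'-\varepsilon)\le0$. Choose $p'$ in the class where $\varepsilon'-\varepsilon$ is largest, and $p$ in the class where it is smallest. The inequality then forces $\varepsilon'-\varepsilon$ to be constant. This proves (b). ∎

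**Corollary 1.** *In (E) or (P), partition the states into classes such that the convex hulls of their vectors $e_a$ are more than $\sqrt2$ apart. Then Theorem 1 applies, with these hulls, for all sufficiently small transition amplitudes of any sign or phase. The bound is uniform in the levels. In (P), the amplitudes within each class may be arbitrarily large.*

*Proof.* In (E), put all transitions into $V$. A gauge shift shows that the field $h$ changes the energy of state $a$ by $h\cdot e_a-|h|^2\|\chi_0\|^2/4\pi$. In (P), a gauge shift gives
$$\inf\operatorname{spec}(H+h\cdot Q)=\inf\operatorname{spec}(H+h\cdot X)-|h|^2\|\chi_0\|^2/4\pi, \tag{4.4}$$
and the same identity holds for $H_0$ in each class. In both cases (2.3) follows with $h_0=4\pi\delta/\|\chi_0\|^2$. ∎

With one state in each class, Corollary 1 establishes the NFL point predicted in Ref. [5] for all $K_{ab}>1$, directly in the electronic model.

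### B. Unfrustrated plasma

Call (P) *unfrustrated* if all $g_{ab}\ge0$ and the nonzero fugacities connect all the states. A pure phase with occupations $p_a$ has charge $m=\sum_ap_ae_a$. By (4.4), $\langle X\rangle$ and $\langle Q\rangle$ have the same range in ground states.

**Theorem 2.** *In an unfrustrated plasma, at any fugacities and levels, two distinct pure phases satisfy $|m-m'|^2\ge2$.*

The proof is in Appendix B. Applied to two states with $K<1$, it shows that $\sqrt2$ cannot be lowered in Theorem 1. The two theorems together give the rule that should replace the graphical contraction of vertices.

**Corollary 2.** *Let an unfrustrated plasma consist of two classes. Suppose that each, taken alone, has a single pure phase, with occupations $p$ and $p'$ respectively. Put*
$$K_{\rm eff}=\tfrac12|m-m'|^2=\sum_{a,b}p_ap'_bK_{ab}-\tfrac12\sum_{a,b}p_ap_bK_{ab}-\tfrac12\sum_{a,b}p'_ap'_bK_{ab}. \tag{4.5}$$
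*Let the coupling between the classes be sufficiently weak. If $K_{\rm eff}>1$, there are two pure phases at exactly one relative level, and one at every other. If $K_{\rm eff}<1$, there is one pure phase at every relative level.*

*Proof.* The second equality in (4.5) follows by expanding the squares. Hypothesis (2.3) holds with the sets $\{m\}$ and $\{m'\}$.

If $K_{\rm eff}>1$, apply Theorem 1. Two pure phases of the same class have nearly equal charges, so they coincide by Theorem 2.

If $K_{\rm eff}<1$, then (4.3) puts all ground-state charges within $2\delta$ of a segment shorter than $\sqrt2$. Theorem 2 gives uniqueness. ∎

A contracted vertex therefore carries the *mean* charge of its states. This makes the remaining stiffness smaller than the average of the original ones.

### C. Spin and particle-hole symmetric model

After a translation and rotation, the four charges are
$$e_0=-e_3=(\sqrt{K_c/2},\,0),\qquad e_\uparrow=-e_\downarrow=(0,\sqrt{K_s/2}),$$
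where $K_c=K_{03}$ and $K_s=K_{\uparrow\downarrow}$. Thus $K_{0\sigma}=(K_c+K_s)/4$. The symmetries are the two coordinate reflections, and the only free level is $U=\epsilon_0+\epsilon_3-\epsilon_\uparrow-\epsilon_\downarrow$. In the variables of Ref. [5], $K_s=\gamma_x$ and $K_c=2\gamma_0-\gamma_x$.

| Region | Conditions | Coexisting phases |
|---|---|---|
| $R_1$ | $K_s>1,\ K_c>1,\ K_s+K_c>4$ | $0,\ \uparrow,\ \downarrow,\ 3$ |
| $R_2$ | $K_s<1,\ K_c>4$ | $0,\ 3$, and a singly occupied phase with $p_\uparrow=p_\downarrow$ |
| $R_3$ | $K_c<1,\ K_s>4$ | $\uparrow,\ \downarrow$, and an evenly occupied phase with $p_0=p_3$ |

**Theorem 3.** *Consider the symmetric unfrustrated plasma.*

*(i) In $R_1$, $R_2$ and $R_3$, for sufficiently small fugacities, $p_0+p_3$ jumps at exactly one value of $U$. The pure phases there are exactly those in the table.*

*(ii) Outside the closure of these regions, at all fugacities and all $U$, there is either one pure phase or a pair of mirror images. In particular, $p_0+p_3$ is continuous in $U$.*

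*Proof.* (i) Apply Corollary 1. In $R_1$ take single states as classes. In $R_2$ take $\{0\},\{3\},\{\uparrow,\downarrow\}$, and in $R_3$ take $\{\uparrow\},\{\downarrow\},\{0,3\}$.

The coexistence levels are unique up to a shift, so they respect the symmetries and correspond to one value of $U$. Each class has diameter below $\sqrt2$, so Theorem 2 allows it at most one pure phase. By symmetry, a jump of $p_0+p_3$ requires all the classes to be present, and so occurs only at this $U$.

(ii) The mirror image of a pure phase is a pure phase. By Theorem 2, each coordinate of its charge is therefore zero or at least $1/\sqrt2$ in modulus. Reflect all pure phases into the first quadrant. There are three cases.

- If $K_s+K_c<4$, the charges lie in a triangle of squared diameter $(K_s+K_c)/2<2$.
- If $K_s<1$ and $K_c<4$, the second coordinate vanishes. The charges lie on a segment of squared length $K_c/2<2$.
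- If $K_c<1$ and $K_s<4$, the same argument applies with the axes exchanged.

In each case Theorem 2 leaves a single symmetry orbit. An orbit of four phases needs both coordinates to be nonzero. That requires $K_c^{-1/2}+K_s^{-1/2}\le1$, and hence $K_s,K_c>1$ and $K_s+K_c\ge8$, which is excluded. ∎

Region $R_1$ is the NFL region of Ref. [5]. Regions $R_2$ and $R_3$ also contain NFL points, although Fig. 3(e) of that paper assigns them to the Fermi liquid.

The graphical method, in Fig. 3(d) there, places the last transition on the line $\gamma_0=2$ throughout. The exact boundaries are
$$\gamma_0=2+\gamma_x/2\ \ \text{for }R_2,\qquad \gamma_x=4\ \ \text{for }R_3 .$$
For example, at $\gamma_x=1/2$ and $\gamma_0=2.1$ the graphical method leaves three distinct low-energy states. Theorem 3 excludes this for every $U$ and all positive fugacities.

## V. Mixed Valence Regime at Infinite $U$

Now keep only the states $0,\uparrow,\downarrow$, with spin symmetry. Write $K_t=K_{0\sigma}$ and assume $K_s<1$. This is the setting of the intermediate phase of Refs. [3,4], in which the spin is quenched and the charge is not.

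The squared distance from $e_0$ to the segment $[e_\uparrow,e_\downarrow]$ is $2(K_t-K_s/4)$. Corollary 1 therefore gives a valence jump at weak coupling whenever
$$K_t-\tfrac14K_s>1. \tag{5.1}$$
This holds in the electronic model, for either sign of the spin flip. In the plasma it holds for a spin-flip fugacity of any size.

Conversely, consider the unfrustrated plasma. Since $K_s<1$, Theorem 2 and spin symmetry put every pure phase on the segment joining $e_0$ to $(e_\uparrow+e_\downarrow)/2$. If (5.1) is strictly reversed, this segment is shorter than $\sqrt2$. The pure phase is then unique at all couplings. Equality in (5.1) is thus the exact boundary of the intermediate phase at weak hybridization.

Finally, apply a magnetic field to the unfrustrated plasma, with a nonzero spin-flip fugacity. By Theorem 2, the singly occupied class alone has a unique pure phase. Its polarization $\sigma=p_\uparrow-p_\downarrow$ therefore varies continuously, and tends to one at large field. Formula (4.5) becomes
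$$K_{\rm eff}=K_t-\tfrac14(1-\sigma^2)K_s .$$
If $1<K_t<1+K_s/4$, there is no valence jump at zero field. By Corollary 2, a jump appears at weak hybridization once $\sigma^2>1-4(K_t-1)/K_s$. The field thus induces an NFL point.

## VI. Conclusions

Coexistence of impurity ground states is stable whenever their displaced charges are more than $\sqrt2$ apart. This needs neither symmetry nor positive amplitudes, and the coexisting classes may themselves be strongly coupled. For the unfrustrated plasma the criterion is also necessary, up to the borderline case. It determines the small-fugacity valence transition of the symmetric four-state model and of the infinite-$U$ model, and it corrects the boundaries obtained graphically.

The results have definite limits. We assumed linear dispersion and couplings of finite range. The converse statements are proved only for the unfrustrated plasma. We have not treated the boundary lines themselves. Nor have we derived power laws for the correlation functions, in either the degenerate or the unique phase.

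## Appendix A: Evolution Operators

Every generator above is $H_0-E$ plus a piecewise continuous complex combination of finitely many $Q(\chi)$ and bounded operators. By the relative bound of Sec. II,
$$\|Q(\chi)e^{-\tau(H_0-E)}\|\le\text{const}\,(1+\tau^{-1/2}).$$
On a fixed time interval, the $k$th term of the Dyson series in these perturbations is therefore $O(c^k/(k/2)!)$ for some $c$. The propagator, and hence each $T_S$, is norm-entire in the coefficients.

The propagator gives the unique weak solution of $\dot\psi=-\mathcal G(t)\psi$, where $\mathcal G$ is the generator. This solution obeys $d\|\psi\|^2/dt=-2\operatorname{Re}\langle\psi,\mathcal G\psi\rangle$ [22]. The contraction bounds and (3.3) follow.

For real $\theta$, (2.1) shows that $\Gamma(\theta\chi_t)$ preserves the form domain. On that domain
$$\Gamma^\dagger\dot\Gamma=i\theta Q(\dot\chi)+i\theta^2\langle\dot\chi,\chi'\rangle/4\pi .$$
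So it maps weak solutions to weak solutions, as used in Lemma 2.

## Appendix B: Proof of Theorem 2

Shift the levels so that $E=0$. Let $\nu(t)\in\mathbb R^q$ be the indicator vector of the impurity state, and put $x(t)=\sum_a\nu_a(t)e_a$. Define
$$w(t)=\int_0^\infty\omega|\hat v(\omega)|^2e^{-\omega|t|}d\omega,\qquad \mathcal S[\xi]=\tfrac14\iint w(t-s)|\xi(t)-\xi(s)|^2\,ds\,dt ,$$
where $\hat v(\omega)=\int v(x)e^{i\omega x}dx$. The kernel $w$ is bounded, with $0<w(t)\le t^{-2}$ and $|w'(t)|\le2|t|^{-3}$. It is asymptotic to $t^{-2}$.

For a function $y(t)\in\mathbb R^N$, let $Z_L^y$ be the positive measure on paths over $[0,L]$ with weight
$$\prod_{\rm kinks}g_{ab}\,d\tau\ \exp\Big\{-\int_0^L\epsilon\cdot\nu\,dt-\mathcal S[(x-y)1_{[0,L]}]\Big\}.$$
For $y=0$ this is the kink plasma.

For constant $y$, its total mass is $\langle\Psi,e^{-LH_y}\Psi\rangle$. Here $\Psi=\sum_a|a\rangle\otimes|{\rm vac}\rangle$, and $H_y$ is (P) with charges $e_a-y$. A gauge shift shows that $H_y$ has the same ground-state energy as $H$. A step function $y$ gives a product of such semigroups. By approximation,
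$$Z_L^y({\rm all})\le q\,e^{-LE} \tag{B1}$$
for continuous $y$ as well. For constant $y$, positivity also gives $L^{-1}\ln Z^y_L({\rm all})\to-E$.

*Step 1: a stationary measure.* Let $p$ be a pure phase with charge $m$, and write $p=\lim_i\nabla E(\epsilon^{(i)})$ with $\epsilon^{(i)}\to\epsilon$. Normalize $Z_T^m$ at the levels $\epsilon^{(i)}$, and shift the time origin uniformly over $[0,T]$. Let $T\to\infty$ and then $i\to\infty$ along subsequences.

The limit is a stationary law $\mu$ on the weakly compact space of simplex-valued functions $\nu$. By convexity of the logarithm of the partition function, its mean is $p$.

For every bounded lower semicontinuous function $f$ of the path on $[0,L]$,
$$
\ln\int e^f\,dZ_L^m\ge\mathbb E_\mu f-\gamma_L,\qquad
\gamma_L=\mathbb E_\mu\int_0^L\!ds\int_L^\infty\!dt\;w(t-s)\,(x(s)-m)\cdot(x(t)-m). \tag{B2}
$$
To see this, cut $[0,T]$ into blocks of length $L$, with a uniformly random offset. Dropping the requirement that paths match at the cuts can only increase the mass. The product of the block integrals is therefore at least $Z_T^m({\rm all})$ times the average of $\exp(\sum f-\text{interaction between blocks})$. Apply Jensen's inequality, divide by the number of blocks, and take the limits above. Note that $\gamma_L=O(\ln L)$.

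*Step 2: time averages.* Let $\Pi$ be the set of ground-state occupations. If $\bar\nu\notin\Pi$, some $\lambda$ satisfies $\lambda\cdot\bar\nu<E(\epsilon+\lambda)$. Apply (B1) at the levels $\epsilon+\lambda$. It shows that paths with time average near $\bar\nu$ have exponentially small mass.

By compactness, the set $O$ of paths whose average is more than $\delta$ from $\Pi$ has mass $O(e^{-bL})$ for some $b>0$. Taking $f=bL\,1_O$ in (B2) gives $\mu(O)\to0$. The Birkhoff limit of the time average thus lies in $\Pi$ almost surely. Its mean $p$ is extreme, so the limit equals $p$ almost surely.

*Step 3: the mass of typical paths.* Suppose $\xi$ and $\zeta$ are bounded, and $|\int_0^t\xi|\le\delta t$ for $t_0\le t\le L$. Integration by parts gives
$$\Big|\int_0^L\!dt\int_0^\infty\!ds\;w(t+s)\,\xi(t)\cdot\zeta(s)\Big|\le c_1\delta\ln L+c_2(t_0). \tag{B3}$$

Let $A_L$ be the open set of paths whose averages over $[L-\tau,L]$ are at distance less than $\delta$ from $p$, for all $t_0\le\tau\le L$. By Step 2, $\mu(A_L)\to1$ as $t_0\to\infty$, uniformly in $L$. Together with (B3), this shows that $\gamma_L=o(\ln L)$.

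Fix $t_0$ with $\mu(A_L)\ge3/4$, and take $f=-2\delta(\ln L)1_{A_L^c}$ in (B2). Then $Z_L^m(A_L)+qL^{-2\delta}\ge L^{-\delta/2-o(1)}$. For large $L$ it follows that
$$Z_L^m(A_L)\ge L^{-\delta}. \tag{B4}$$
For a second pure phase $p'$, define $A'_L$ in the same way, using averages over $[0,\tau]$ and a common $t_0$. It satisfies (B4) with $m'$ in place of $m$.

*Step 4: a domain wall.* Take $2\delta<|p-p'|$. Let $y$ pass linearly from $m$ to $m'$ on $[0,T]$. For $t\in[T/3,2T/3]$, consider the paths that lie in $A_t$ on $[0,t]$ and in $A'_{T-t-1}$ on $[t+1,T]$. By connectedness, the unit interval between them can be bridged with mass bounded below.

Apart from a bounded term on that unit interval, $(x-y)1_{[0,T]}$ is the sum of
$$(x-m)1_{[0,t]},\qquad (x-m')1_{[t+1,T]},\qquad \zeta=(m'-m)(1_{[t,\infty)}-\varrho),$$
where $\varrho(s)=\min(1,s_+/T)$. Direct integration gives $\mathcal S[\zeta]\le\frac12|m-m'|^2\ln T+O(1)$.

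The cross terms in $\mathcal S$ are of two kinds. Those between the two fluctuating pieces, or between one of them and the step, are bounded by (B3). Those involving $\varrho$ are $O(1)$, since
$$\int_0^Tds\,\Big|\int w(s-s')(\varrho(s)-\varrho(s'))\,ds'\Big|=O(1).$$
By (B4), this set of paths has $Z_T^y$-mass at least a constant times $T^{-|m-m'|^2/2-c_3\delta}$, with $c_3$ independent of $\delta$.

The sets for $t$ and $t'\ge t+t_0+1$ are disjoint. Otherwise the average over $[t+1,t']$ would be within $\delta$ of both $p$ and $p'$. So there are of order $T$ disjoint sets, and (B1) bounds their total mass by $q$. Letting $T\to\infty$ and then $\delta\to0$ gives $\frac12|m-m'|^2\ge1$. ∎

## References

1. I. E. Perakis, C. M. Varma and A. E. Ruckenstein, Phys. Rev. Lett. **70**, 3467 (1993).
2. T. Giamarchi, C. M. Varma, A. E. Ruckenstein and P. Nozières, Phys. Rev. Lett. **70**, 3967 (1993).
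3. Q. Si and G. Kotliar, Phys. Rev. B **48**, 13881 (1993).
4. G. Kotliar and Q. Si, arXiv:cond-mat/9508112.
5. Y. Yu and W.-P. Tan, arXiv:cond-mat/9711239.
6. J. L. Cardy, J. Phys. A **14**, 1407 (1981).
7. J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).
8. M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, J. Stat. Phys. **50**, 1 (1988).
9. J. Z. Imbrie and C. M. Newman, Commun. Math. Phys. **118**, 303 (1988).
10. H. Duminil-Copin, C. Garban and V. Tassion, Ann. Inst. H. Poincaré Probab. Statist. **60**, 232 (2024).
11. H. Spohn, Commun. Math. Phys. **123**, 277 (1989).
12. D. Bhattacharya, arXiv:2610.36131.
13. A. Weichselbaum, W. Münder and J. von Delft, arXiv:1104.3058.
14. M. Goldstein, R. Berkovits and Y. Gefen, arXiv:0908.3591; W. Münder *et al.*, arXiv:1108.5539.
15. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
16. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
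17. T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
18. D. J. Thouless, Phys. Rev. **187**, 732 (1969).
19. B. Simon and A. D. Sokal, J. Stat. Phys. **25**, 679 (1981).
20. D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965); A. L. Carey and S. N. M. Ruijsenaars, Acta Appl. Math. **10**, 1 (1987).
21. R. T. Rockafellar, *Convex Analysis* (Princeton, 1970), Theorem 25.6.
22. J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I (Springer, 1972), Chap. 3.
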